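\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Fock}{\mathscr{F}}
\newcommand{\cont}[1]{\stackrel{#1}{\frown}}
\newcommand{\rev}[1]{\overleftarrow{#1}}

\begin{document}

\begin{center}
{\bf A THREE-TERM RECURRENCE ON THE FREE POISSON CHAOS:}\\
{\bf A SHORT PROOF OF A THEOREM OF BOURGUIN AND PECCATI}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract}: Bourguin and Peccati proved a fourth moment
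theorem for free Poisson multiple integrals, and showed that a semicircular
limit for such integrals does not force a Gaussian limit for their classical
counterparts. We give a short proof of both statements. A free multiple integral
acts on the tensor powers of its own kernel by the Chebyshev recurrence, up to an
error whose squared norm, at unit variance, is exactly the fourth cumulant. The
limit theorem follows by one induction, with no higher free cumulants,
non-crossing partitions or path counting. The recurrence also gives a bound on
characteristic functions that needs no tameness and does not depend on the order
of the chaos. Our counterexamples are sums of independent, identically
distributed random variables.}

\section{Introduction}

Let $Z$ be either $\R_+$ or $\R^d$, with Lebesgue measure $\mu$. Let $\hat N$ be
a centered free Poisson measure on $Z$, defined on a non-commutative probability
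space $(\mathscr A,\varphi)$, and let $\hat\eta$ be a centered classical Poisson
measure, both with control $\mu$. A kernel $f\in L^2(Z^q)$ then has a free
multiple integral $I_q^{\hat N}(f)$ and a classical one $I_q^{\hat\eta}(f)$. We
write $\Sc(0,\alpha^2)$ for the centered semicircular law of variance
$\alpha^2$. The other notions used below are defined in Sections
\ref{s:pre}--\ref{s:limits}.

\medskip

\noindent For integrals against a free Brownian motion, Kemp, Nourdin, Peccati and
Speicher \cite{knps} obtained an analogue of the fourth moment theorem of Nualart
and Peccati \cite{nupe}, and deduced that semicircular and Gaussian limits occur
for the same symmetric kernels. Bourguin and Peccati found that only the first
of these two results survives for Poisson measures.

\begin{theorem}[See \cite{bp}]\label{t:main}
Let $q\ge2$.
\begin{itemize}
\item[\rm(A)] For tamed mirror symmetric kernels $f_n\in L^2(Z^q)$ with
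$\|f_n\|\to1$, convergence in law of $I_q^{\hat N}(f_n)$ to $\Sc(0,1)$ is
equivalent to $\varphi(I_q^{\hat N}(f_n)^4)\to2$.
\item[\rm(B)] For some tamed sequence of fully symmetric kernels
$g_n\in L^2(Z^q)$, the limit law of $I_q^{\hat N}(g_n)$ is $\Sc(0,1)$ and the
limit law of $I_q^{\hat\eta}(g_n)$ is centered Poisson.
\end{itemize}
\end{theorem}

\noindent The proof of (A) in \cite{bp} establishes a product formula, then a
formula for every free cumulant of a multiple integral as a sum over
non-crossing partitions, and finally locates a small contraction inside each
partition. Part (B) is obtained there from random geometric graphs and the
classical diagram formula. Extensions of (A) to free Poisson limits and to
vectors are given in \cite{b15,b16,gf}, and a preprint version of \cite{bn}
approaches free fourth moment theorems through asymptotic freeness.

\medskip

\noindent The argument closest to ours is Nourdin's proof \cite{nourdin} for the
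free Brownian motion. He expands each moment into iterated contractions, shows
that the terms using only empty and full contractions add up to a semicircular
moment, and bounds the others by the $L^2$ continuity of contractions. That
continuity fails for the additional contractions of the Poisson case, and the
adaptation of his method in \cite{b15} returns to the partitions of \cite{bp} to
treat them.

\medskip

\noindent The purpose of this paper is to prove Theorem \ref{t:main} without
sorting the terms of any such expansion. If $f$ is mirror symmetric and
$\|f\|=1$, then $F=I_q^{\hat N}(f)$, viewed as an operator on Fock space,
satisfies for all $m\ge1$
\begin{equation}\label{e:intro}
\big\|Ff^{\otimes m}-f^{\otimes(m+1)}-f^{\otimes(m-1)}\big\|^2=\varphi(F^4)-2 .
\end{equation}
When the right-hand side is small, $F$ therefore acts on the vectors
$f^{\otimes m}$ almost as multiplication by $x$ acts on the orthogonal
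polynomials of $\Sc(0,1)$. We use this as follows.
\begin{itemize}
\item[--] An induction turns \eqref{e:intro} into Part (A), in the general form
of \cite[Section 4]{bp}, with arbitrary limiting variance and with the criterion
in terms of contractions (Theorem \ref{t:four}). Tameness serves only to keep
the moments bounded. Without it, weak convergence still holds, with a rate
(Proposition \ref{p:rate}).
\item[--] For Part (B) we take kernels supported on disjoint small cells. One
volume estimate then gives tameness and the free limit, while the classical
integral is a sum of i.i.d.\ variables.
\end{itemize}

\noindent Several ingredients are borrowed. The product formula and the
expression of the fourth moment through contractions are due to \cite{bp}. We
prove both, the first by a condensed form of the Fock space computation given
there. The fact that a contraction with $f^{\otimes m}$ affects only one factor
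is used in \cite{nourdin}. Reading a limit law from an approximate three-term
recurrence is familiar from the spectral analysis of growing graphs \cite{ho}.
Poisson limits for sums of products of independent Poisson variables with small
means appear in Zheng \cite{zheng}. Apart from textbook facts, the only result
we use without proof is the Fock space model of $\hat N$. The exact diagram
formulae and the geometric kernels of \cite{bp} are not needed, and we do not
revisit them.

\medskip

\noindent Section \ref{s:pre} fixes the setting, and Section \ref{s:alg} states
the product formula and a crude moment bound. Parts (A) and (B) are proved in
Sections \ref{s:limits} and \ref{s:transfer}. Section \ref{s:proofs} proves the
two statements of Section \ref{s:alg}.

\section{Background from free probability}\label{s:pre}

A general reference for this section is \cite{ns}.

\medskip

\noindent{\bf Laws and convergence.} Let $\mathscr A$ be a von Neumann algebra
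with a faithful normal tracial state $\varphi$. The law of a self-adjoint
$F\in\mathscr A$ is the compactly supported probability measure with moments
$\varphi(F^k)$. As in \cite{bp}, {\it convergence in law} of such elements means
convergence of all moments. If $\varphi(F)=0$, the fourth free cumulant of $F$ is
$\kappa_4(F)=\varphi(F^4)-2\varphi(F^2)^2$.

\medskip

\noindent{\bf The semicircular law.} For $\alpha\ge0$, the law $\Sc(0,\alpha^2)$
is the image of the measure $\frac2\pi\sin^2\theta\,d\theta$ on $[0,\pi]$ under
$x=2\alpha\cos\theta$. Its Chebyshev polynomials are defined by
\begin{equation}\label{e:cheb}
U_{-1}=0,\qquad U_0=1,\qquad xU_m=U_{m+1}+\alpha^2U_{m-1}\quad(m\ge0).
\end{equation}
One has $U_m(2\alpha\cos\theta)=\alpha^m\sin((m+1)\theta)/\sin\theta$. Hence
$U_m$ has mean zero under $\Sc(0,\alpha^2)$ for $m\ge1$, and for $\alpha=1$ the
$U_m$, $m\ge0$, form an orthonormal basis of $L^2(\Sc(0,1))$.

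\medskip

\noindent{\bf Free Poisson measures.} A centered free Poisson measure assigns to
each Borel set $A\subset Z$ of finite measure a self-adjoint element $\hat N(A)$
having the centered free Poisson law of rate $\mu(A)$. The assignment is finitely
additive, and disjoint sets give freely independent elements. These properties
determine all joint moments.

\medskip

\noindent{\bf The Fock space model.} Let $\Fock=\bigoplus_{p\ge0}L^2(Z^p)$, where
$L^2(Z^0)=\mathbb C\Omega$ for a unit vector $\Omega$, identified with the
constant $1$. Elements of $L^2(Z^p)$ are said to have {\it order} $p$, and
$\|\cdot\|$ is the norm of $\Fock$. Define operators acting on the first
variable by
\[
a_A^+g=\one_A\otimes g,\qquad (a_A^0g)(x,u)=\one_A(x)g(x,u),\qquad
(a_A^-g)(u)=\int_Ag(x,u)\,dx,
\]
with $a_A^0\Omega=a_A^-\Omega=0$. It is classical (see \cite{speicher} and
\cite[Lecture 13]{ns}) that
\[
\hat N(A)=a_A^++a_A^0+a_A^-
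\]
is a centered free Poisson measure for the state
$\varphi(T)=\langle T\Omega,\Omega\rangle$. The vector $\Omega$ is cyclic (see
Section \ref{ss:int}), so this model is the GNS representation of every such
measure. We may therefore work in it, with $\mathscr A$ the von Neumann algebra
generated by the $\hat N(A)$.

\section{Free Poisson multiple integrals as operators}\label{s:alg}

\subsection{Kernels, contractions and diagrams}

Let $\mathscr B_q$ be the space of bounded measurable functions
$Z^q\to\mathbb C$ with bounded support. For $s=(s_1,\dots,s_k)$ put
$\rev s=(s_k,\dots,s_1)$. A kernel $f$ is {\it mirror symmetric} if
$f(s)=\overline{f(\rev s)}$ a.e., and {\it fully symmetric} if it is real and
invariant under permutations of its variables. For $f\in\mathscr B_q$ and
$g\in L^2(Z^p)$, the {\it contractions} are
\begin{align*}
(f\cont kg)(t,u)&=\int_{Z^k}f(t,\rev s)\,g(s,u)\,ds,&&0\le k\le p\wedge q,\\
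(f\star_kg)(t,x,u)&=\int_{Z^{k-1}}f(t,x,\rev s)\,g(s,x,u)\,ds,&&1\le k\le p\wedge q,
\end{align*}
where $t\in Z^{q-k}$, $x\in Z$ and $u\in Z^{p-k}$. Thus $f\cont0g=f\otimes g$. In
\cite{bp}, $\star_k$ is written $\star_k^{k-1}$.

A {\it diagram on $m$ copies} is a partition $\sigma$ of the $mq$ variables of
$f^{\otimes m}$ in which no block contains two variables of the same copy of
$f$. Its number of blocks satisfies $|\sigma|\ge q$. Setting the variables of
each block equal turns $f^{\otimes m}$ into a function $f_\sigma$ on
$Z^{|\sigma|}$, whose Lebesgue integral we denote by $\int f_\sigma$.

\subsection{Multiple integrals}\label{ss:int}

For pairwise disjoint bounded Borel sets $A_1,\dots,A_q$, one puts
\begin{equation}\label{e:def}
I_q^{\hat N}(\one_{A_1}\otimes\dots\otimes\one_{A_q})=\hat N(A_1)\cdots\hat N(A_q).
\end{equation}
Linear combinations of these kernels will be called {\it simple}. They are dense
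in $L^2(Z^q)$, and $I_q^{\hat N}$ is extended by linearity and $L^2$ continuity.
The classical integral $I_q^{\hat\eta}$ is defined in the same way \cite{pt}. By
disjointness, the operator \eqref{e:def} sends $\Omega$ to
$\one_{A_1}\otimes\dots\otimes\one_{A_q}$. Hence $T\mapsto T\Omega$ extends to a
unitary map $L^2(\mathscr A,\varphi)\to\Fock$, and $I_q^{\hat N}(f)$ is the
preimage of $f$.

\subsection{The product formula and a moment bound}

\begin{prop}\label{p:prod}
Let $f\in\mathscr B_q$. Then $F=I_q^{\hat N}(f)$ belongs to $\mathscr A$, is
self-adjoint if $f$ is mirror symmetric, and acts on $g\in L^2(Z^p)$ by
\begin{equation}\label{e:prod}
Fg=\sum_{k=0}^{p\wedge q}f\cont kg+\sum_{k=1}^{p\wedge q}f\star_kg .
\end{equation}
\end{prop}

\begin{lemma}\label{l:mom}
With the same notation,
$|\varphi(F^m)|\le(2q+1)^m\max_\sigma\int|f|_\sigma$ for every $m\ge1$, the
maximum being over the diagrams on $m$ copies.
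\end{lemma}

\noindent Both statements are proved in Section \ref{s:proofs}.

\section{Semicircular limits through the Chebyshev recurrence}\label{s:limits}

\begin{definition}[See \cite{bp}]
A sequence $\{f_n\}\subset\mathscr B_q$ is {\it tamed} if
$\sup_n\int|f_n|_\sigma<\infty$ for every diagram $\sigma$ on $m\ge2$ copies.
\end{definition}

\noindent The next lemma is the general form of \eqref{e:intro}. We put
$f^{\otimes0}=\Omega$.

\begin{lemma}\label{l:key}
Let $f\in\mathscr B_q$ be mirror symmetric, let $F=I_q^{\hat N}(f)$, and set
\[
r=\sum_{k=1}^{q-1}f\cont kf+\sum_{k=1}^qf\star_kf\in\Fock .
\]
Then, for every $m\ge1$,
\begin{equation}\label{e:rec}
Ff^{\otimes m}=f^{\otimes(m+1)}+\|f\|^2f^{\otimes(m-1)}+r\otimes f^{\otimes(m-1)},
\end{equation}
and
\begin{equation}\label{e:k4}
\kappa_4(F)=\|r\|^2=\sum_{k=1}^{q-1}\|f\cont kf\|^2+\sum_{k=1}^q\|f\star_kf\|^2 .
\end{equation}
\end{lemma}

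\begin{proof}
Mirror symmetry gives $f\cont qf=\|f\|^2$, so by \eqref{e:prod}
\[
Ff=f\otimes f+\|f\|^2\Omega+r .
\]
The contractions in \eqref{e:prod} act only on the first $q$ variables of $g$.
Therefore $Ff^{\otimes m}=(Ff)\otimes f^{\otimes(m-1)}$, which is \eqref{e:rec}.
The $2q+1$ contractions making up $Ff$ have the distinct orders $0,1,\dots,2q$,
so they are orthogonal. Since $F\Omega=f$, we have $\varphi(F)=0$,
$\varphi(F^2)=\|f\|^2$ and $\varphi(F^4)=\|Ff\|^2=2\|f\|^4+\|r\|^2$, and
\eqref{e:k4} follows.
\end{proof}

\noindent The following statement contains Theorem \ref{t:main}(A).

\begin{theorem}\label{t:four}
Let $q\ge2$, let $\{f_n\}\subset\mathscr B_q$ be tamed and mirror symmetric with
$\|f_n\|\to\alpha\in[0,\infty)$, and put $F_n=I_q^{\hat N}(f_n)$. The following
are equivalent:
\begin{itemize}
\item[\rm(i)] $F_n$ converges in law to $\Sc(0,\alpha^2)$;
\item[\rm(ii)] $\kappa_4(F_n)\to0$;
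\item[\rm(iii)] $\varphi(F_n^4)\to2\alpha^4$;
\item[\rm(iv)] $\|f_n\cont kf_n\|\to0$ for $1\le k\le q-1$, and
$\|f_n\star_kf_n\|\to0$ for $2\le k\le q$.
\end{itemize}
\end{theorem}

\begin{proof}
The definitions give (i) $\Rightarrow$ (iii) $\Leftrightarrow$ (ii). By
\eqref{e:k4}, (ii) is equivalent to (iv) together with
$\|f_n\star_1f_n\|\to0$. This last condition is already part of (iv), because
mirror symmetry gives
\[
\|f_n\star_1f_n\|^2=\int_Z\Big(\int_{Z^{q-1}}|f_n(x,u)|^2du\Big)^2dx
=\|f_n\star_qf_n\|^2 .
\]

It remains to deduce (i) from (ii). We show by induction on $k\ge0$ that, for
every $m\ge0$,
\begin{equation}\label{e:claim}
c_n(k,m):=\langle F_n^k\Omega,f_n^{\otimes m}\rangle\longrightarrow
c(k,m):=\int x^kU_m(x)\,\Sc(0,\alpha^2)(dx).
\end{equation}
The case $m=0$ is (i). For $k=0$, both sides equal $\one_{\{m=0\}}$. Assume
\eqref{e:claim} for some $k$ and all $m$. Since $F_n$ is self-adjoint,
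$c_n(k+1,m)=\langle F_n^k\Omega,F_nf_n^{\otimes m}\rangle$. For $m=0$ this is
$c_n(k,1)$, which tends to $c(k,1)=c(k+1,0)$. For $m\ge1$, Lemma \ref{l:key} and
the Cauchy--Schwarz inequality give
\[
\big|c_n(k+1,m)-c_n(k,m+1)-\|f_n\|^2c_n(k,m-1)\big|
\le\varphi(F_n^{2k})^{1/2}\,\kappa_4(F_n)^{1/2}\,\|f_n\|^{m-1}.
\]
By tameness and Lemma \ref{l:mom}, $\varphi(F_n^{2k})$ is bounded in $n$, so the
right-hand side tends to zero. Hence $c_n(k+1,m)$ tends to
$c(k,m+1)+\alpha^2c(k,m-1)$, which equals $c(k+1,m)$ by \eqref{e:cheb}.
\end{proof}

\noindent The next result is not needed for Theorem \ref{t:main}. By L\'evy's
continuity theorem, it shows that the fourth moment condition implies weak
convergence of the laws without tameness, even if the order varies with $n$. For
Wigner integrals, fourth moment bounds in other distances are proved in
\cite{knps,bc,cebron}.

\begin{prop}\label{p:rate}
Let $q\ge1$, let $f\in\mathscr B_q$ be mirror symmetric with $\|f\|=1$, and let
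$F=I_q^{\hat N}(f)$. For all $t\in\R$,
\[
\Big|\varphi(e^{itF})-\int e^{itx}\,\Sc(0,1)(dx)\Big|\le|t|\sqrt{2\kappa_4(F)} .
\]
\end{prop}

\begin{proof}
Let $J$ be multiplication by $x$ on $L^2(\Sc(0,1))$, let $V$ be the isometry from
this space into $\Fock$ with $VU_m=f^{\otimes m}$, and let $D=FV-VJ$. By
\eqref{e:cheb} and \eqref{e:rec}, $DU_0=0$ and $DU_m=r\otimes f^{\otimes(m-1)}$
for $m\ge1$. This vector has norm $\|r\|$, and its components have orders
strictly between $(m-1)q$ and $(m+1)q$. So the $DU_m$ with $m$ of a given parity
are orthogonal, and $\|D\|\le\sqrt2\,\|r\|$. The derivative of
$s\mapsto e^{isF}Ve^{i(t-s)J}$ is $ie^{isF}De^{i(t-s)J}$, whence
$\|e^{itF}V-Ve^{itJ}\|\le|t|\,\|D\|$. Apply this difference to $U_0$, take the
inner product with $\Omega=VU_0$, and use \eqref{e:k4}.
\end{proof}

\section{Failure of the transfer principle}\label{s:transfer}

\subsection{Kernels supported on disjoint cells}

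Fix $q\ge2$ and put $M_n=q!\,n^q$. For each $n$, choose pairwise disjoint bounded
Borel sets $A_{j,i}\subset Z$ ($1\le j\le M_n$, $1\le i\le q$), each of measure
$1/n$, and define
\[
g_n=\frac1{q!}\sum_{j=1}^{M_n}\ \sum_{\pi\in\mathfrak S_q}
\one_{A_{j,\pi(1)}}\otimes\dots\otimes\one_{A_{j,\pi(q)}} .
\]
The kernel $g_n$ is fully symmetric. It equals $1/q!$ on a set of measure
$q!\,M_nn^{-q}=q!^2$ and vanishes elsewhere, so $\|g_n\|=1$.

\begin{lemma}\label{l:cells}
The sequence $\{g_n\}$ is tamed and satisfies condition {\rm(iv)} of Theorem
\ref{t:four}.
\end{lemma}

\begin{proof}
Call a diagram {\it connected} if its copies cannot be split into two non-empty
groups with no block meeting both. The cells $B_j=A_{j,1}\cup\dots\cup A_{j,q}$
are disjoint and have measure $q/n$, and $g_n$ vanishes unless all its variables
lie in a single cell. For connected $\sigma$, the same is then true of
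$(g_n)_\sigma$. Since $0\le g_n\le1$,
\begin{equation}\label{e:vol}
\int(g_n)_\sigma\le M_n(q/n)^{|\sigma|}=q!\,q^{|\sigma|}\,n^{q-|\sigma|}.
\end{equation}
This is bounded in $n$ because $|\sigma|\ge q$. The integral of an arbitrary
diagram factors over its connected components, so $\{g_n\}$ is tamed.

The squared norms $\|g_n\cont kg_n\|^2$ ($1\le k\le q-1$) and
$\|g_n\star_kg_n\|^2$ ($1\le k\le q$) are integrals of connected diagrams on four
copies, with $2q$ and $2q-1$ blocks respectively. As $2q-1>q$, they tend to zero
by \eqref{e:vol}.
\end{proof}

\subsection{The free and classical limits}

The next statement proves Theorem \ref{t:main}(B).

\begin{prop}
The sequence $I_q^{\hat N}(g_n)$ converges in law to $\Sc(0,1)$. The sequence
$I_q^{\hat\eta}(g_n)$ converges, in distribution and in all moments, to the
centered Poisson law of parameter $q!$.
\end{prop}

\begin{proof}
The first assertion follows from Lemma \ref{l:cells} and Theorem \ref{t:four}.
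For the second, the definition of the classical integral gives
\[
I_q^{\hat\eta}(g_n)=\sum_{j=1}^{M_n}Y_j,\qquad
Y_j=\hat\eta(A_{j,1})\cdots\hat\eta(A_{j,q}),
\]
and the $Y_j$ are centered and i.i.d. Fix $m\ge2$. A centered Poisson variable of
parameter $1/n$ has $m$th moment $n^{-1}+O(n^{-2})$, so
$\E[Y_1^m]=n^{-q}(1+O(1/n))$. The classical cumulant $\chi_m(Y_1)$ differs from
$\E[Y_1^m]$ by a fixed linear combination of products of at least two moments,
hence by $O(n^{-2q})$. Cumulants add over independent summands, so
\[
\chi_m\big(I_q^{\hat\eta}(g_n)\big)=q!\,n^q\,\chi_m(Y_1)\longrightarrow q! .
\]
These limits are the cumulants of the centered Poisson law of parameter $q!$,
which is determined by its moments.
\end{proof}

\begin{remark}
If $\hat\eta$ is replaced by a Gaussian measure with control $\mu$, the law of
$n^{q/2}Y_j$ does not depend on $n$ and has variance one. By the ordinary central
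limit theorem, the integrals of $g_n$ then converge to $\mathcal N(0,q!)$. Thus
the $g_n$, like the kernels of \cite{bp}, also separate the Gaussian chaos from
the classical Poisson chaos.
\end{remark}

\section{The two remaining proofs}\label{s:proofs}

\subsection{Proof of Proposition \ref{p:prod}}

Write $T_fg$ for the right-hand side of \eqref{e:prod}.

\medskip

\noindent{\it Simple kernels.} By linearity, take $f$ as in \eqref{e:def}, and
expand the product into words in $a^+,a^0,a^-$. If $A\cap A'=\emptyset$, then
$a_A^0$ and $a_A^-$ vanish on the ranges of $a_{A'}^+$ and $a_{A'}^0$. In a
non-zero word, a letter $a^0$ or $a^-$ can therefore have only $a^-$ on its
right. What remains are the words
\[
a^+_{A_1}\cdots a^+_{A_{q-k}}\,a^-_{A_{q-k+1}}\cdots a^-_{A_q}\qquad(0\le k\le q),
\]
and, for $k\ge1$, the same words with the leftmost $a^-$ replaced by $a^0$. They
send $g$ to $f\cont kg$ and $f\star_kg$ respectively if $k\le p$, and to $0$
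otherwise. So $I_q^{\hat N}(f)=T_f$.

\medskip

\noindent{\it General kernels.} Let $|f|\le M\one_{B^q}$, where $B\subset Z$ is a
cube with $\mu(B)\ge1$, and put $K=\mu(B)^q$. The Cauchy--Schwarz inequality in
$s$ gives $\|f\cont kg\|\le\|f\|\,\|g\|$ and
\begin{equation}\label{e:cs}
\|f\star_kg\|^2\le\int|f(t,x,s')|^2\,|g(s,x,u)|^2\,dt\,ds'\,ds\,dx\,du
\le M^2K\|g\|^2 .
\end{equation}
Each of the $2q+1$ contractions shifts the order by a fixed amount, so $T_f$ is
bounded on $\Fock$, with norm at most $(2q+1)M\sqrt K$.

Cut $B$ into its dyadic subcubes of generation $j$. Let $f_j$ equal the mean of
$f$ on each product of $q$ pairwise distinct subcubes, and $0$ elsewhere. Then
$f_j$ is simple, $|f_j|\le M\one_{B^q}$, and $f_j\to f$ a.e.\ (by Lebesgue's
differentiation theorem) and in $L^2$. Apply the two Cauchy--Schwarz bounds to
$f-f_j$, with dominated convergence in the integral in \eqref{e:cs}. This gives
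$T_{f_j}g\to T_fg$ for $g$ of any fixed order. The operators
$T_{f_j}\in\mathscr A$ are uniformly bounded, so they converge strongly to $T_f$,
and $T_f\in\mathscr A$. Since $T_f\Omega=f$, we have $T_f=I_q^{\hat N}(f)$.
Finally, if $f$ is mirror symmetric, so is each $f_j$. Then $T_{f_j}$ is
self-adjoint by \eqref{e:def}, and so is the limit $T_f$.\qed

\subsection{Proof of Lemma \ref{l:mom}}

We claim that $F^m\Omega$ is a sum of at most $(2q+1)^m$ terms, each obtained
from some $f_\sigma$, with $\sigma$ a diagram on $m$ copies, by integrating out
some variables and listing the others in some order. This holds for $F\Omega=f$.
By \eqref{e:prod}, applying $F$ replaces a term by at most $2q+1$ contractions.
Each contraction adjoins a new copy of $f$, identifies some of its variables
one-to-one with remaining variables of the term, and integrates out some of
these. No two old blocks merge, and each block gains at most one variable of the
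new copy, so the new partition is again a diagram. This proves the claim.

The moment $\varphi(F^m)=\langle F^m\Omega,\Omega\rangle$ is the sum of the terms
in which no variable remains. Each of them has the form $\int f_\sigma$, and
$|\int f_\sigma|\le\int|f|_\sigma$.\qed

\end{document}
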